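# One linear estimate gives global well-posedness of the eddy current brake

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Krhač, Reis and Wierzba proved global existence and uniqueness for a nonlinear magneto-quasistatic–mechanical model of an eddy current brake. We give a short proof of their full theorem. We freeze the magnetic field only where it acts as a coefficient of the Lorentz coupling. The resulting linear system has the same energy balance as the nonlinear one. A single estimate for it, applied twice, gives a contraction on the whole trajectory space, for any time interval and any data. The same estimate also yields Lipschitz dependence on the data.

## 1. Previous work and what is new

The theorem is due to Fischer, Krhač, Reis and Wierzba [1, Theorem 16], and theirs is the only proof known to me. They treat the entire motional field as a source term in a linear magnetic equation. The Lorentz terms then cancel in the energy balance only at the fixed point. Their proof therefore passes through the following stages:

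- semigroup input–output estimates;
- an invariant ball and a contraction for small times;
- uniqueness outside the ball;
- maximal solutions and a blow-up alternative with a uniform restart time;
- a separate nonlinear a priori estimate.

Among related general theories, [2] treats bilinear systems with a prescribed multiplicative input, which here would mean a prescribed angular velocity. The theory of locally monotone operators [3] treats nonlinear equations by Galerkin approximation, weak limits and a monotonicity argument. We use neither.

**What is new** is a proof in which every iterate satisfies the exact energy balance. One linear estimate (Lemma 2) and one contraction inequality, (13), replace all the stages listed above. There is no ball, small time, continuation, truncation or compactness argument. We also obtain a stability estimate for the coupled system that is not in [1].

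The spaces, the closability argument of Lemma 1 and the Lorentz cancellation come from [1], but we assume no result of that paper. Freezing the coefficient of a skew-symmetric term is the idea of the Oseen linearization of the Navier–Stokes equations. The exponentially weighted norm is Bielecki's [4]. Like [1], we use Lions' theorem on linear parabolic equations. Its short proof is recalled in the appendix.

## 2. The model and the theorem

### Hypotheses

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $n$. The disk $\Omega_{\rm d}$ and the electromagnet $\Omega_{\rm em}$ are disjoint Lipschitz subdomains, compactly contained in $\Omega$. Put $\Omega_{\rm c}=\Omega_{\rm d}\cup\Omega_{\rm em}$ and $\Omega_0=\Omega\setminus\overline{\Omega_{\rm c}}$. We assume the following.

- The reluctivity $\nu$ on $\Omega$ and the conductivity $\sigma$ on $\Omega_{\rm c}$ are symmetric positive definite matrix fields. They and their inverses are in $L^\infty$.
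- The absorption coefficient satisfies $0\le\zeta\in W^{1,\infty}(\Gamma)$.
- The winding density $\chi\in L^\infty(\Omega;\mathbb R^{3\times m})$ is supported in $\Omega_{\rm em}$.
- The disk has moment of inertia $I>0$ about an axis with direction $e_x$. The position vector relative to a point on the axis is $r$.
- The time $T>0$ is arbitrary. The coil current is $i\in L^2(0,T;\mathbb R^m)$ and the applied torque is $M\in L^1(0,T)$.

In [1] it is also assumed that $\Omega_0$ is connected and Lipschitz and that the disk is axisymmetric. We do not use this.

### Spaces

Let $\mathcal D$ consist of all $B\in L^2(\Omega)^3$ such that $H=\nu B$ lies in $H(\operatorname{curl},\Omega)$, is curl-free in $\Omega_0$, and has tangential trace $\gamma_TH=n\times(H\times n)$ in $L^2_t(\Gamma)$. The subscript $t$ indicates tangential fields. As usual, the trace is understood through Green's formula [5]:

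$$
\int_\Gamma (n\times\gamma_TH)\cdot\varphi\,d\Gamma=\int_\Omega(\operatorname{curl}H\cdot\varphi-H\cdot\operatorname{curl}\varphi)\,d\xi,\qquad \varphi\in H^1(\Omega)^3. \tag{1}
$$

Let $X$ be the $L^2$-closure of $\mathcal D$, with inner product $(B,Z)_X=\int_\Omega\nu B\cdot Z$. Put

$$
Y=L^2(\Omega_{\rm c})^3\times L^2_t(\Gamma,\zeta\,d\Gamma),\qquad
K_0B=\big(\sigma^{-1/2}\operatorname{curl}(\nu B)|_{\Omega_{\rm c}},\ \gamma_T(\nu B)\big).
$$

**Lemma 1.** *The operator $K_0:\mathcal D\subset X\to Y$ is closable.*

*Proof.* Let $B_j\to0$ and $K_0B_j\to(q,h)$, and put $H_j=\nu B_j$. Since $\partial\Omega_{\rm c}$ is a null set, $\operatorname{curl}H_j$ converges in $L^2(\Omega)^3$ to $\sigma^{1/2}q$, extended by zero. It also tends to $0$ in distributions. Hence $q=0$ and $H_j\to0$ in $H(\operatorname{curl},\Omega)$.

Extend $\zeta$ to a Lipschitz function on $\mathbb R^3$, and apply (1) to $H_j$ and $\varphi=\zeta\psi$ with $\psi$ smooth. In the limit, $\int_\Gamma\zeta\,(n\times h)\cdot\psi\,d\Gamma=0$ for all such $\psi$. As $h$ is tangential, $\zeta h=0$ almost everywhere. ∎

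Let $K$ be the closure of $K_0$, and let $V$ be its domain with the graph norm. Thus $X$ and $V$ are the spaces $X_B$ and $V_B$ of [1], where $B\in V$ is also written as the triple $(B,q,h)$ with $(q,h)=KB$. We have $V\subset X\subset V'$. Define the bounded operator $K':Y\to V'$ by $\langle K'y,Z\rangle=(y,KZ)_Y$, and put

$$
W=L^2(0,T;V)\cap H^1(0,T;V')\cap C([0,T];X).
$$

### Weak solutions

Following [1, Definition 3], a *weak solution* with initial value $(B_0,L_0)\in X\times\mathbb R$ consists of

$$
B\in W,\quad L\in W^{1,1}(0,T),\quad E\in L^2(0,T;L^2(\Omega_{\rm c})^3),\quad J_{\rm d}\in L^2(0,T;L^2(\Omega_{\rm d})^3).
$$

We require $B(0)=B_0$, $L(0)=L_0$ and, for almost every $t$, with $(q,h)=KB$,

$$
\dot B+K'(\sigma^{1/2}E,\,h)=0\quad\text{in }V', \tag{2}
$$

$$
\begin{aligned}
\sigma^{1/2}q&=\sigma E+\chi i&&\text{in }\Omega_{\rm em},\\
J_{\rm d}=\sigma^{1/2}q&=\sigma\big(E+I^{-1}L\,(e_x\times r)\times B\big)&&\text{in }\Omega_{\rm d},
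\end{aligned} \tag{3}
$$

$$
\dot L=e_x\cdot\int_{\Omega_{\rm d}}r\times(J_{\rm d}\times B)\,d\xi+M. \tag{4}
$$

We abbreviate

$$
\ell=I^{-1/2}L,\qquad \mu=I^{-1/2}M,\qquad g=(\sigma^{-1/2}\chi i,\,0),
$$

$$
SB=\big(I^{-1/2}\,\mathbf 1_{\Omega_{\rm d}}\,\sigma^{1/2}[(e_x\times r)\times B],\ 0\big).
$$

Then $S:X\to Y$ is bounded, and $\|g(t)\|_Y\le c_\chi|i(t)|$ with $c_\chi=\|\sigma^{-1/2}\chi\|_{L^2(\Omega_{\rm em})}$. For $u=(B,\ell)$ we write $|u|^2=\|B\|_X^2+\ell^2$, so that $\frac12|u|^2$ is the total energy. The initial state is $u_0=(B_0,\ell_0)$ with $\ell_0=I^{-1/2}L_0$.

**Theorem** ([1, Theorem 16]). *Let $(B_0,L_0)\in X\times\mathbb R$.*

**(a)** *There is exactly one weak solution on $[0,T]$. Its fields $E$ and $J_{\rm d}$ are recovered from $(B,L)$ by*

$$
(\sigma^{1/2}E,\,h)=KB-\ell SB-g,\qquad J_{\rm d}=\sigma^{1/2}q|_{\Omega_{\rm d}}. \tag{5}
$$

**(b)** *For every $t\in[0,T]$ it satisfies the energy balance*

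$$
\tfrac12|u(t)|^2+\int_0^t\|KB\|_Y^2\,d\tau=\tfrac12|u_0|^2+\int_0^t\big[(g,KB)_Y+\mu\ell\big]\,d\tau. \tag{6}
$$

*Moreover, with $C$ depending only on $c_\chi$ and $I$,*

$$
\sup_{[0,T]}\big(\|B\|_X^2+L^2\big)\le C\big(\|B_0\|_X^2+L_0^2+\|i\|_{L^2(0,T)}^2+\|M\|_{L^1(0,T)}^2\big). \tag{7}
$$

**(c)** *The pair $(B,\ell)$ is the only solution in $\big(L^2(0,T;V)\cap C([0,T];X)\big)\times C([0,T])$ of the variation-of-constants system*

$$
\begin{aligned}
B(t)&=P(t)B_0+\int_0^tP_{-1/2}(t-\tau)\,K'(g+\ell SB)(\tau)\,d\tau,\\
\ell(t)&=\ell_0+\int_0^t\big[\mu-(SB,KB)_Y\big]\,d\tau .
\end{aligned} \tag{8}
$$

*Here $P(t)=e^{-tK^*K}$, and $P_{-1/2}(t)$ is its extension to $V'$, that is, the dual of $P(t)|_V$.*

In the notation of [1], $K'g=\mathcal B_{\rm em}i$ and $K'(\ell SB)=\mathcal B_{\rm d}u_{B,L}$.

## 3. Proof

We use two textbook facts about linear problems [6; 7, Chapter XVIII]. Let $\mathcal V\subset\mathcal H$ be separable real Hilbert spaces with continuous dense embedding, and let $\mathcal W=L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$.

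**Product rule.** We have $\mathcal W\subset C([0,T];\mathcal H)$. For $v,w\in\mathcal W$, the function $(v,w)_{\mathcal H}$ is absolutely continuous, with derivative $\langle\dot v,w\rangle+\langle\dot w,v\rangle$.

**Lions' theorem.** Let $A\in C([0,T];\mathcal L(\mathcal V,\mathcal V'))$ satisfy $\langle A(t)v,v\rangle+\|v\|_{\mathcal H}^2\ge\|v\|_{\mathcal V}^2$ for all $t$ and $v$. For $f\in L^2(0,T;\mathcal V')$ and $v_0\in\mathcal H$, exactly one $v\in\mathcal W$ satisfies $\dot v+Av=f$ and $v(0)=v_0$.

### Step 1. Eliminating the constraints

The constraints (3) are a rearrangement of (5). For $(B,\ell)\in W\times W^{1,1}$, the fields defined by (5) have the required $L^2$ regularity. The identity

$$
e_x\cdot\big(r\times(J_{\rm d}\times B)\big)=-\big((e_x\times r)\times B\big)\cdot J_{\rm d}
$$

shows that the Lorentz torque in (4) equals $-I^{1/2}(SB,KB)_Y$. Weak solutions therefore correspond bijectively to solutions $u=(B,\ell)\in W\times W^{1,1}$ of

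$$
\dot B+K'KB=K'(\ell\,SB+g),\qquad \dot\ell=-(SB,KB)_Y+\mu,\qquad u(0)=u_0. \tag{9}
$$

### Step 2. The linear estimate

Replace $SB$ in both equations of (9) by a given function $s\in C([0,T];Y)$:

$$
\dot B+K'KB=K'(\ell\,s+g),\qquad \dot\ell=-(s,KB)_Y+\mu,\qquad u(0)=u_0. \tag{10}
$$

This system is linear in $(B,\ell)$. We call $s$ its *coefficient* and $(u_0,g,\mu)$ its *data*. Put

$$
N_u(t)=\max_{0\le\tau\le t}\Big(|u(\tau)|^2+\int_0^\tau\|KB\|_Y^2\Big).
$$

**Lemma 2.** *For any $s\in C([0,T];Y)$, $u_0\in X\times\mathbb R$, $g\in L^2(0,T;Y)$ and $\mu\in L^1(0,T)$, system (10) has exactly one solution $u\in W\times W^{1,1}$. It satisfies (6) and, for $0\le t\le T$,*

$$
N_u(t)\le 2|u_0|^2+2\|g\|_{L^2(0,t;Y)}^2+4\|\mu\|_{L^1(0,t)}^2. \tag{11}
$$

The point is that the bound does not involve $s$.

*Proof.* Take $\mathcal V=V\times\mathbb R$ and $\mathcal H=X\times\mathbb R$, and define

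$$
\langle A(t)(B,\ell),(Z,k)\rangle=(KB,KZ)_Y-\ell\,(s(t),KZ)_Y+k\,(s(t),KB)_Y .
$$

Then (10) reads $\dot u+Au=(K'g,\mu)$. On the diagonal the last two terms cancel, so

$$
\langle A(t)u,u\rangle=\|KB\|_Y^2=\|u\|_{\mathcal V}^2-|u|^2 .
$$

Put $p(t)=(0,\int_0^t\mu)$. Lions' theorem solves $\dot v+Av=(K'g,0)-Ap$ with $v(0)=u_0$, and then $u=v+p$ solves (10).

Given any solution, test the first equation with $B$, multiply the second by $\ell$, and add. The terms containing $s$ cancel, and the product rule gives (6). Since $2(g,KB)_Y\le\|g\|_Y^2+\|KB\|_Y^2$, it follows that

$$
N_u(t)\le|u_0|^2+\|g\|_{L^2(0,t;Y)}^2+2\|\mu\|_{L^1(0,t)}N_u(t)^{1/2}.
$$

The last term is at most $2\|\mu\|_{L^1(0,t)}^2+\frac12N_u(t)$. This proves (11), and uniqueness follows by linearity. ∎

### Step 3. A global contraction: proof of (a) and (b)

Fix the data, and let $R^2$ be the right side of (11) at $t=T$. For $b\in C([0,T];X)$, solve (10) with coefficient $s=Sb$, and set $\Phi(b)=B$. Solutions of (9) correspond bijectively to fixed points of $\Phi$ in $C([0,T];X)$.

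Let $u_1,u_2$ be the solutions belonging to $b_1,b_2$. A first application of (11) gives

$$
\sup_{[0,T]}|\ell_2|\le R,\qquad \|KB_2\|_{L^2(0,T;Y)}\le R. \tag{12}
$$

Put $\delta=S(b_1-b_2)$. Subtracting the equations shows that $u_1-u_2$ solves (10) with coefficient $Sb_1$ and data

$$
\big(0,\ \ \ell_2\,\delta,\ \ -(\delta,KB_2)_Y\big).
$$

A second application of (11), followed by Cauchy–Schwarz and (12), gives

$$
\begin{aligned}
\|\Phi(b_1)(t)-\Phi(b_2)(t)\|_X^2
&\le 2\|\ell_2\delta\|_{L^2(0,t;Y)}^2+4\|(\delta,KB_2)_Y\|_{L^1(0,t)}^2\\
&\le 6R^2\|\delta\|_{L^2(0,t;Y)}^2\\
&\le\kappa\int_0^t\|b_1-b_2\|_X^2\,d\tau,\qquad \kappa:=6R^2\|S\|^2 .
\end{aligned} \tag{13}
$$

Give $C([0,T];X)$ the equivalent norm $\|b\|_*=\max_te^{-\kappa t}\|b(t)\|_X$. Since $\kappa\int_0^te^{2\kappa\tau}d\tau\le\frac12e^{2\kappa t}$, inequality (13) yields

$$
\|\Phi(b_1)-\Phi(b_2)\|_*^2\le\tfrac12\|b_1-b_2\|_*^2 .
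$$

By Banach's theorem, $\Phi$ has exactly one fixed point in the whole space. With Step 1, this proves (a).

The solution satisfies (10) with $s=SB$, so Lemma 2 gives (6) and $\|B(t)\|_X^2+I^{-1}L(t)^2\le R^2$. This implies (7) and proves (b).

### Step 4. The integral form: proof of (c)

This is Duhamel's formula. For $f\in L^2(0,T;V')$, let $z\in W$ be the unique solution of $\dot z+K'Kz=f$, $z(0)=B_0$, given by Lions' theorem.

Fix $t$ and $Z\in\operatorname{dom}((K^*K)^2)$. By the spectral theorem, such $Z$ are dense in $V=\operatorname{dom}((K^*K)^{1/2})$, and $w(\tau)=P(t-\tau)Z$ lies in $C^1([0,t];V)$ with $\dot w=K'Kw$. The product rule gives $\frac{d}{d\tau}(z,w)_X=\langle f,w\rangle$. Integrating and using density, we obtain

$$
z(t)=P(t)B_0+\int_0^tP_{-1/2}(t-\tau)f(\tau)\,d\tau\quad\text{in }V'.
$$

For any pair $(B,\ell)$ in the class stated in (c), we may take $f=K'(g+\ell SB)\in L^2(0,T;V')$. The first line of (8) then says exactly that $B=z$. The second line is the integrated scalar equation of (9), whose right side is in $L^1(0,T)$. So (8) and (9) have the same solutions, and (c) follows from (a). ∎

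## 4. A by-product: Lipschitz dependence

**Corollary.** *Let $u_j$ solve (9) with data $(u_{0,j},g_j,\mu_j)$, for $j=1,2$. Let $\kappa$ be the constant in (13) for the second set of data. Then*

$$
N_{u_1-u_2}(T)\le 2e^{2\kappa T}\Delta,
$$

*where $\Delta=2|u_{0,1}-u_{0,2}|^2+2\|g_1-g_2\|_{L^2(0,T;Y)}^2+4\|\mu_1-\mu_2\|_{L^1(0,T)}^2$.*

*Proof.* Put $\delta=S(B_1-B_2)$. The difference $u_1-u_2$ solves (10) with coefficient $SB_1$ and data

$$
\big(u_{0,1}-u_{0,2},\ \ g_1-g_2+\ell_2\delta,\ \ \mu_1-\mu_2-(\delta,KB_2)_Y\big).
$$

Apply (11), use $(a+b)^2\le2a^2+2b^2$, and estimate the terms containing $\delta$ as in (13). This gives

$$
N_{u_1-u_2}(t)\le2\Delta+2\kappa\int_0^tN_{u_1-u_2}(\tau)\,d\tau .
$$

Gronwall's inequality finishes the proof. ∎

## Appendix. The classical proof of Lions' theorem

We recall Lions' argument [6] to show that the time dependence of $A$ conceals no work.

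The substitution $v=e^t\tilde v$ replaces $A$ by $A+\mathrm{id}$, so we may assume $\langle A(t)v,v\rangle\ge\|v\|_{\mathcal V}^2$. Uniqueness is then immediate from the product rule.

For $\varphi\in\mathcal W$ with $\varphi(T)=0$, put $\Lambda\varphi=-\dot\varphi+A'\varphi$, where $A'(t)$ is the transpose of $A(t)$. The product rule gives

$$
\tfrac12\|\varphi(0)\|_{\mathcal H}^2+\|\varphi\|_{L^2(\mathcal V)}^2\le\int_0^T\langle\Lambda\varphi,\varphi\rangle\le\tfrac12\|\Lambda\varphi\|_{L^2(\mathcal V')}^2+\tfrac12\|\varphi\|_{L^2(\mathcal V)}^2 .
$$

Hence $\Lambda\varphi\mapsto(v_0,\varphi(0))_{\mathcal H}+\int_0^T\langle f,\varphi\rangle$ is a well-defined bounded functional on a subspace of $L^2(0,T;\mathcal V')$. By the Riesz theorem it equals $\int_0^T\langle\Lambda\varphi,v\rangle$ for some $v\in L^2(0,T;\mathcal V)$.

Taking $\varphi$ compactly supported in $(0,T)$ gives $\dot v=f-Av$, so $v\in\mathcal W$. The product rule then gives $(v(0)-v_0,\varphi(0))_{\mathcal H}=0$ for all admissible $\varphi$, so $v(0)=v_0$. ∎
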